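\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Alb}{{\mathrm{Alb}}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\vol}{{\mathrm{Vol}}}
\newcommand{\Spec}{{\mathrm{Spec}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\ch}{{\mathrm{ch}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\lc}{{\mathrm{lc}}}

\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CM}{{\mathcal{M}}}
\newcommand{\CN}{{\mathcal{N}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CW}{{\mathcal{W}}}
\newcommand{\fm}{{\mathfrak{m}}}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
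\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{assumption}[theorem]{\bf Assumption}

\numberwithin{equation}{section}
\begin{document}

\title[Optimal relative Severi inequality]{The optimal relative Severi inequality for Albanese unramified fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f: X \to B$ be a relatively minimal fibration from a complex variety of dimension $n \ge 2$ to a curve. Hu and Zhang proved that $K_{X/B}^n \ge 2n! \chi_f$ if the global $1$-forms on $X$ generate the cotangent bundle of a general fiber at a general point. We prove that if they generate it at every point, then $K_{X/B}^n \ge (n+1)! \chi_f$. Nothing is assumed about the singular fibers, and the constant is optimal for every $n$ and every base curve. As a consequence, we obtain the sharp inequality $\vol(K_X) \ge (n+1)! \chi(X, \omega_X)$ for a class of varieties that includes the resolutions of all subvarieties of abelian varieties with isolated singularities. The proof goes through positive characteristic.
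\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A minimal $n$-fold $X$ of general type and of maximal Albanese dimension satisfies the Severi inequality $K_X^n \ge 2n!\chi(X, \omega_X)$. This is due to Pardini \cite{Pardini} for $n=2$, and to Barja \cite{Barja} and Zhang \cite{Zhang} in general. Its relative version
\begin{equation} \label{eq: HZ}
K_{X/B}^n \ge 2n! \chi_f,
\end{equation}
for a relatively minimal fibration $f: X \to B$ of maximal Albanese dimension over a curve, was proved by Xiao \cite{Xiao} for $n=2$ and by Hu and Zhang \cite{HZ} for all $n$.

The constant $2n!$ is attained by double covers of abelian varieties. For smooth ample divisors in an abelian variety, and for general families of them, the ratio is $(n+1)!$ instead. One expects $(n+1)!$ to be the correct constant once ramified covers are excluded. In dimension $n \ge 3$, however, the constant obtained for a birational Albanese map is $\frac{5}{2}n!$, both in the absolute case \cite{BPS} and in the relative case \cite{HZ}. It differs from the expected one by a factor that grows linearly with $n$.

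In this paper we reach the constant $(n+1)!$ in every dimension for all fibrations whose general fiber is immersed by the Albanese map.

\subsection{Albanese unramified fibrations and $\chi_f$}
Let $f: X \to B$ be a surjective morphism from a variety with at worst terminal singularities to a smooth curve. Let $F$ be a general fiber, and let $a: X \to \Alb(X)$ be the Albanese map. As in \cite{HZ}, we put
$$
\chi_f := \chi(X, \omega_X) - \chi(B, \omega_B)\chi(F, \omega_F),
$$
and we say that $f$ is of maximal Albanese dimension if $a|_F$ is generically finite.

\begin{defi}
We say that $f$ is \emph{Albanese unramified} if $F$ is smooth and $a|_F$ is unramified. Equivalently, $F$ is smooth and $\Omega^1_F$ is generated by the $1$-forms pulled back from $\Alb(X)$.
\end{defi}

For instance, every one-parameter family of subvarieties of a fixed abelian variety with smooth general member gives such a fibration. The definition does not involve the special fibers. They may be non-reduced, and $a$ may contract their components to subvarieties of any dimension.

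\subsection{Main results}
The main theorem of this paper is the following.

\begin{theorem} \label{main1}
Let $f: X \to B$ be a relatively minimal fibration from a variety of dimension $n \ge 2$ to a smooth curve. If $f$ is Albanese unramified, then
\begin{equation} \label{eq: main}
K_{X/B}^n \ge (n+1)! \, \chi_f.
\end{equation}
For every $n$ and every $B$, there is such a fibration with $K_{X/B}^n = (n+1)!\chi_f > 0$.
\end{theorem}

Thus, throughout the range $2n!\chi_f \le K_{X/B}^n < (n+1)!\chi_f$ left open by \eqref{eq: HZ}, the Albanese map fails to be an immersion on the general fiber. We deduce Theorem \ref{main1} from a version that requires neither minimality nor connected fibers.

\begin{theorem} \label{main2}
Let $f: X \to B$ be a surjective morphism from a smooth variety of dimension $n \ge 2$ to a smooth curve. If $f$ is Albanese unramified, then
$$
\vol(K_{X/B}) \ge (n+1)! \, \chi_f.
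$$
\end{theorem}

Pardini's covering trick turns relative inequalities into absolute ones; see \cite{Pardini} and \cite[Proposition 4.4]{BS}. Since the special fibers in Theorem \ref{main2} are arbitrary, the resulting statement allows singularities.

\begin{coro} \label{main3}
Let $X$ be a smooth variety of dimension $n \ge 2$. Let $R \subseteq X$ be the locus where the differential of the Albanese map is not injective. Suppose that $R$ has finite image in some quotient abelian variety of $\Alb(X)$ of positive dimension. Then
$$
\vol(K_X) \ge (n+1)! \, \chi(X, \omega_X).
$$
In particular, this inequality holds if $X$ is birational to a subvariety of an abelian variety with at worst isolated singularities.
\end{coro}

\begin{coro} \label{main4}
In Theorem \ref{main1}, suppose that $B$ has genus $b \ge 1$. Then
$$
K_X^n \ge (n+1)! \, \chi(X, \omega_X) + (n-1)(b-1)K_F^{n-1}.
$$
\end{coro}

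\subsection{Related results}
For minimal surfaces with birational Albanese map, the inequality $K_X^2 \ge 6\chi(X, \omega_X)$ was conjectured by Reid \cite{Reid} and asked again by Barja, Pardini and Stoppino \cite[Question 7.13]{BPS}. Mendes Lopes and Pardini \cite{MP} obtained a bound of this form when $K_X$ is ample, $X$ has no irrational pencil and the Albanese map is unramified in codimension one. The conjecture was proved very recently by Du and Ling \cite{DL}.

For such a surface fibered over a curve of genus at least two, Du and Ling also prove an inequality equivalent to $K_{X/B}^2 \ge 6\chi_f$ \cite[Proposition 4.3]{DL}. This is the closest earlier result. When $n=2$ it overlaps with Theorem \ref{main1} and Corollary \ref{main4}, and it allows $a|_F$ to ramify. Their method starts from Noether's formula and is specific to surfaces. For $n \ge 3$ and $a|_F$ an embedding, the best earlier bound that we know is $K_{X/B}^n \ge \frac{5}{2}n!\chi_f$ \cite{HZ}. For threefolds, Theorem \ref{main1} replaces $15$ by the optimal value $24$.

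We do not settle the case of an arbitrary birational Albanese map in dimension $n \ge 3$. Remark \ref{rem: hypothesis} explains where our hypothesis on the general fiber is used.

\subsection{Idea of the proof}
The proofs in \cite{HZ} combine Xiao's method with Clifford type bounds on the fibers. We argue differently. After reducing modulo $p$, we push $\omega_{X/B}$ forward to $A \times B$, where $A = \Alb(X)$, and pull it back by the $q$-th power Frobenius morphism. The resulting sheaf has about $q^{\dim A+1}\chi_f$ sections. Their leading Taylor coefficients along $X$ are $(q-t)$-canonical forms on the generic fiber, with $0 \le t < q$. If all these forms were regular on $X$, then \eqref{eq: main} would follow from $\int_0^1 (1-x)^n dx = \frac{1}{n+1}$.

The difficulty is that these forms may have poles of order proportional to $q$ along the special fibers. We cannot bound the poles well enough one form at a time. We show instead that suitable products of $n+1$ of the forms have regular Frobenius trace. After a second Taylor expansion along a general complete intersection curve, this bounds a sum of $n+1$ degrees. These degrees are indexed by the lattice points of an $n$-simplex, and averaging over the cyclic symmetry of the simplex gives the factor $n+1$.

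Counting sections by initial monomials goes back at least to Lech \cite{Lech} and is familiar from Okounkov bodies \cite{LM}. Frobenius base change of $B$ was used for slope inequalities in \cite{SSZ}. The reduction to $g(B)>0$ by a double cover is taken from \cite{HZ}.

\subsection*{Notation and conventions}
Varieties are integral and projective. They are defined over $\CC$, except in Sections \ref{section: Frobenius} and \ref{section: Clifford} and where we explicitly reduce modulo $p$. A fibration is a surjective morphism with connected fibers. A fibration $f: X \to B$ is \emph{relatively minimal} if $X$ has at worst terminal singularities and $K_X$ is $f$-nef. If in addition $f$ is of maximal Albanese dimension, then $K_{X/B}$ is nef; see \cite[\S 1]{HZ}. We write $\NN = \{0, 1, 2, \ldots\}$, and $|j|$ denotes the sum of the entries of $j \in \NN^r$. Projective bundles parametrize quotients of rank one.

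\section{Some results about the Frobenius morphism} \label{section: Frobenius}

In this section and the next, $k$ is an algebraically closed field of characteristic $p>0$, and $q$ is a power of $p$. We denote by $\Phi$ the absolute $q$-th power Frobenius morphism of any $k$-scheme. We write
$$
\tau = (q-1, \ldots, q-1),
$$
where the number of entries will be clear from the context.

\subsection{Leading coefficients} \label{subsection: leading}
We order $\NN^r$ as follows: $i < j$ if $|i| < |j|$, or if $|i| = |j|$ and $i$ has the smaller entry at the first place where they differ. This is a total order compatible with addition.

Let $(S, \fm)$ be a noetherian local ring with residue field $\kappa$. Suppose that $\fm = (y_1, \ldots, y_r)$ and that the associated graded ring is either $\kappa[y_1, \ldots, y_r]$ or $\kappa[y_1, \ldots, y_r]/(y_1^q, \ldots, y_r^q)$. In the second case we only consider exponents with all entries less than $q$. Let $S_{\ge j}$ and $S_{>j}$ be the ideals generated by the monomials $y^i$ with $i \ge j$ and $i>j$, respectively. Taking the coefficient of $y^j$ defines an $S$-linear map
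$$
\lc_j: S_{\ge j} \to \kappa
$$
with kernel $S_{>j}$. We have $\lc_{i+j}(\sigma\sigma') = \lc_i(\sigma)\lc_j(\sigma')$ for $\sigma \in S_{\ge i}$ and $\sigma' \in S_{\ge j}$. Every $i \in \NN^r$ with $i > \tau$ has an entry at least $q$. Therefore
\begin{equation} \label{eq: socle}
\sigma \equiv \lc_\tau(\sigma) \, y^\tau \pmod{(y_1^q, \ldots, y_r^q)} \qquad \mbox{for all } \sigma \in S_{\ge \tau}.
\end{equation}
The same notation applies to a free $S$-module of rank one.

\begin{lemma} \label{lem: regular coefficient}
Let $O$ be a noetherian local domain, and let $y_1, \ldots, y_r$ be a regular sequence generating a prime ideal $I$. Let $S = O_I$. If $\sigma \in O \cap S_{\ge j}$, then $\lc_j(\sigma) \in O/I$.
\end{lemma}

\begin{proof}
Each $I^m/I^{m+1}$ is a free $O/I$-module on the monomials of degree $m$. Hence $O \cap I^mS = I^m$ for all $m$. So $\sigma \in I^{|j|}$, and its class in $I^{|j|}/I^{|j|+1}$ has coefficients in $O/I$.
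\end{proof}

\subsection{The trace map} \label{subsection: trace}
Let $Z$ be an integral Gorenstein scheme of finite type over $k$, and let $\Tr_Z: \Phi_*\omega_Z \to \omega_Z$ be the trace map of Grothendieck duality. For a local generator $\theta$ of $\omega_Z$, define $\varphi_\theta$ by $\Tr_Z(h\theta) = \varphi_\theta(h)\theta$. The map $\varphi_\theta$ is $q^{-1}$-linear, that is, it is additive and $\varphi_\theta(g^qh) = g\varphi_\theta(h)$. It extends to the function field of $Z$. We need three standard consequences of duality; compare \cite{Fedder}, \cite[\S 1.3]{BK} and \cite{Schwede}.
\begin{itemize}
\item [(T1)] If $h$ is a rational function and $\varphi_\theta(h\CO_{Z,z}) \subseteq \CO_{Z,z}$, then $h \in \CO_{Z,z}$. This expresses the isomorphism $\Phi_*\omega_Z \simeq \mathcal{H}om(\Phi_*\CO_Z, \omega_Z)$.
\item [(T2)] Suppose that a regular sequence $y_1, \ldots, y_r$ cuts out an integral subscheme $Z'$. Let $\theta'$ be the generator of $\omega_{Z'}$ given by the residue of $\theta/(y_1 \cdots y_r)$. Then $\varphi_{\theta}(y^\tau h)|_{Z'} = \varphi_{\theta'}(h|_{Z'})$.
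\item [(T3)] The trace map commutes with \'etale pull-back.
\end{itemize}
For a line bundle $\CL$ on $Z$, we also write $\Tr_Z$ for the twisted map
$$
\Phi_*(\CL^{q} \otimes \omega_Z^{1-q}) \to \CL, \qquad h \, e^q \theta^{1-q} \mapsto \varphi_\theta(h) e,
$$
where $e$ is a local generator of $\CL$.

\subsection{Sections of a Frobenius pull-back}
Let $A$ be an abelian variety of dimension $d$, and let $B$ be a smooth curve. Put $P = A \times B$, with projection $\pr: P \to B$. For a coherent sheaf $\CM$ on $P$, set $\delta(\CM) = \deg R\pr_*\CM$. The relative tangent bundle of $\pr$ is trivial, so the Grothendieck--Riemann--Roch theorem gives $\delta(\CM) = \deg \ch_{d+1}(\CM)$. In particular, $\delta$ is unchanged by a twist by $\Pic^0(A)$.

\begin{prop} \label{prop: lower bound}
Suppose that $\CM$ is flat over $B$, and that there is $\alpha \in \Pic^0(A)$ such that
\begin{equation} \label{eq: vanishing}
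H^i(A, \CM_z \otimes \alpha) = 0 \qquad \mbox{for all } i>0 \mbox{ and all } z \in B.
\end{equation}
Then $h^0(P, \Phi^*\CM) \ge q^{d+1}\delta(\CM) - O(q^d)$ as $q \to \infty$.
\end{prop}

\begin{proof}
The morphism $\Phi$ is flat, and $\ch_i(\Phi^*\CM) = q^i\ch_i(\CM)$. By Riemann--Roch, $\chi(P, \Phi^*\CM) = q^{d+1}\delta(\CM) + O(q^d)$. So it is enough to prove that $h^0(P, \Phi^*\CM) \ge \chi(P, \Phi^*\CM)$.

The vector bundle $\Phi_*\CO_A$ is invariant under translations. By \cite[Theorem 4.17]{Mukai}, it is a successive extension of line bundles $\beta_l \in \Pic^0(A)$. Since $B$ is proper, \eqref{eq: vanishing} is an open condition on $\alpha$. Hence, for general $\alpha$, it holds for every $\alpha \otimes \beta_l$. We have $\Phi_*\CO_P = \Phi_*\CO_A \boxtimes \Phi_*\CO_B$, so all higher direct images of $\CM \otimes \alpha \otimes \Phi_*\CO_P$ on $B$ vanish. By the projection formula,
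$$
H^i(P, \Phi^*\CM \otimes \alpha^q) = H^i(P, \CM \otimes \alpha \otimes \Phi_*\CO_P) = 0 \qquad \mbox{for } i \ge 2.
$$
Thus $h^0(P, \Phi^*\CM \otimes \alpha^q) \ge \chi(P, \Phi^*\CM)$ for general $\alpha$. These $\alpha^q$ are dense in $\Pic^0(A)$, and we conclude by semicontinuity.
\end{proof}

\section{A Clifford type inequality in positive characteristic} \label{section: Clifford}

This section gives the upper bound that will be compared with Proposition \ref{prop: lower bound}. We keep the notation $P = A \times B$ and $d = \dim A$. Let $T$ be the space of invariant vector fields on $A$, and fix a nonzero invariant $d$-form $\Omega$ on $A$.

\subsection{The setting and the statement}
Let $X$ be a Gorenstein variety of dimension $n \ge 2$ over $k$, not necessarily normal. Let $u = (a, f): X \to P$ be a morphism with $f$ surjective. Write $K = \omega_{X/B}$ and $c = d-n+1$.

\begin{assumption} \label{assumption}
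We assume the following.
\begin{itemize}
\item [(1)] There is a nonempty open set $B^\circ \subseteq B$ such that $f$ is smooth and $u$ is unramified on $X^\circ = f^{-1}(B^\circ)$. On $X^\circ$ we then have the normal bundle $\CN = (T \otimes \CO)/T_{X^\circ/B}$, of rank $c$. Contraction with $\Omega$ identifies $\det \CN$ with $K|_{X^\circ}$.
\item [(2)] The bundle $\CN$ extends to a locally free quotient of $T \otimes \CO_X$, with determinant $G$. There are inclusions of line bundles
$$
G \subseteq L \subseteq K
$$
whose composite restricts on $X^\circ$ to the identification in (1).
\item [(3)] There is a line bundle $H = L \otimes f^*N$ with $\deg N \ge 0$, together with sections $s_1, \ldots, s_{n-1}$ of $H$ whose zero scheme is an integral curve $C$. The curve $C$ dominates $B$, and $u|_C$ is birational onto its image.
\end{itemize}
\end{assumption}

\begin{theorem} \label{thm: upper bound}
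Under Assumption \ref{assumption}, we have
$$
h^0(P, \Phi^*u_*L) \le \frac{L \cdot C}{(n+1)!} \, q^{d+1} + O(q^d) \qquad \mbox{as } q \to \infty.
$$
\end{theorem}

The proof occupies the rest of the section. All implied constants are independent of $q$ and of the indices introduced below.

In this section, $F$ denotes the generic fiber of $f$, a smooth integral projective scheme over $k(B)$. We identify the restrictions of $G$, $L$ and $K$ to $F$ with $\omega_F$. Put $v = \deg(C/B)$. Then $v = K_F^{n-1} > 0$, and hence $c \ge 1$. Since $G$ is globally generated and $C$ meets $X^\circ$, we have
\begin{equation} \label{eq: degrees}
0 \le G \cdot C \le L \cdot C \le H \cdot C.
\end{equation}

\subsection{Expansion along $X$}
Choose general vectors $\partial_2, \ldots, \partial_c \in T$. Let $X^\flat \subseteq X$ be the open set on which they are linearly independent in $\CN$. As $\CN$ is generated by $T$, dependence at a given point is a condition of codimension two on $(\partial_2, \ldots, \partial_c)$. Therefore $X \setminus X^\flat$ has codimension at least two, and $C \subset X^\flat$. If $c = 1$, then $X^\flat = X$. The sections
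$$
\xi_w = w \wedge \partial_2 \wedge \cdots \wedge \partial_c \in H^0(X, G) \qquad (w \in T)
$$
generate $G$ on $X^\flat$. Fix $\partial_1 \in T$ with $\xi := \xi_{\partial_1} \ne 0$.

Let $Y = u(X)$, and let $(S, \fm)$ be the local ring of $P$ at the generic point of $Y$. The extension $k(X)/k(Y)$ is finite and separable, and $\partial_1, \ldots, \partial_c$ form a basis of $(\fm/\fm^2)^\vee$. Choose generators $y_1, \ldots, y_c$ of $\fm$ dual to this basis. Then
\begin{equation} \label{eq: w(y)}
w(y_1) \equiv \xi_w/\xi \pmod{\fm} \qquad \mbox{for all } w \in T.
\end{equation}

The stalk of $\Phi^*u_*\CO_X$ at the generic point of $Y$ is $\CA = S \otimes_{\Phi, S} k(X)$. It is finite \'etale over $S/(y_1^q, \ldots, y_c^q)$. By separability, the map $g \otimes h \mapsto gh^q$ identifies $\CA/\fm\CA$ with $k(X)$. So $\CA$ is local, with associated graded ring $k(X)[y_1, \ldots, y_c]/(y_1^q, \ldots, y_c^q)$, and \S \ref{subsection: leading} applies to it.

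For a line bundle $\CL$ on $X$, the stalk of $\Phi^*u_*\CL$ is a free $\CA$-module of rank one. Its reduction modulo $\fm$ is induced by the sheaf map
\begin{equation} \label{eq: reduction}
\Phi^*u_*\CL \to u_*(\CL^{q}), \qquad g \otimes s \mapsto gs^q.
\end{equation}
Leading coefficients are thus rational sections of $\CL^q$.

Put $V = H^0(P, \Phi^*u_*L)$. The sheaf $u_*L$ is torsion free on $Y$, and $\Phi$ is a finite flat homeomorphism. So the generic point of $Y$ is the only associated point of $\Phi^*u_*L$, and $V$ injects into the stalk there. For $j \in \{0, \ldots, q-1\}^c$, let $V_{\ge j}$ be the induced filtration, and define
$$
W_j = \{ \lc_j(\sigma) \, \xi^{-j_1} \mid \sigma \in V_{\ge j} \}.
$$
This is a $k$-vector space of rational sections of $L^q \otimes G^{-j_1}$, and
\begin{equation} \label{eq: sum W}
\dim V = \sum_j \dim W_j.
\end{equation}

\begin{lemma} \label{lem: derivative}
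We have $W_j \subseteq W_{(j_1, 0, \ldots, 0)} \subseteq H^0(X^\flat, L^q \otimes G^{-j_1})$.
\end{lemma}

\begin{proof}
Let $w \in T$ and $0 \le r < q$. Since $A$ is smooth, there is a formal arc through the origin with tangent vector $w$. Translation by this arc gives a ring homomorphism
$$
\CO_P \to \CO_P[\epsilon]/(\epsilon^{r+1}), \qquad g \mapsto g + w(g)\epsilon + \cdots.
$$
Let $D_{w,r}(g)$ be the coefficient of $\epsilon^r$. As $\epsilon^q = 0$, the operator $D_{w,r}$ is linear over $q$-th powers. It therefore acts on $\Phi^*u_*L = \CO_P \otimes_{\Phi, \CO_P} u_*L$ through the first factor, and hence on $V$. It lowers the $\fm$-adic order by at most $r$. On the associated graded module, it sends a form $Q(y)$ to the coefficient of $\epsilon^r$ in $Q(y + \epsilon \, w(y))$.

Let $\sigma \in V_{\ge j}$, and put $\sigma' = D_{\partial_2, j_2} \cdots D_{\partial_c, j_c}\sigma$. The form of degree $|j|$ defined by $\sigma$ involves only monomials $y^i$ with $i_1 \ge j_1$. Such a monomial is killed unless $i_l \ge j_l$ for all $l \ge 2$, which forces $i=j$. So $\sigma'$ has order at least $j_1$, and its form of degree $j_1$ is $\lc_j(\sigma)y_1^{j_1}$. This proves the first inclusion.

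By \eqref{eq: w(y)}, the image of $D_{w, j_1}\sigma'$ under \eqref{eq: reduction} is $\lc_j(\sigma)\xi^{-j_1} \cdot \xi_w^{j_1}$. This is a regular section of $L^q$ for every $w$. Since the $\xi_w$ generate $G$ on $X^\flat$, the second inclusion follows.
\end{proof}

The scheme $F$ is normal, and $F \setminus X^\flat$ has codimension at least two in $F$. Lemma \ref{lem: derivative} therefore gives $W_j \subseteq H^0(F, \omega_F^{q-j_1})$. We now enlarge $W_j$ to a vector bundle on $B$ of full rank. Inside the constant sheaf $H^0(F, \omega_F^{q-j_1})$, define
$$
\CE_j = \CO_B \cdot W_j + f_*(G^{q-j_1}).
$$
Since $G \subseteq L$, local sections of $\CE_j$ are still regular sections of $L^q \otimes G^{-j_1}$ on $X^\flat$.

\begin{lemma} \label{lem: chi}
We have $\dim W_j \le \chi(B, \CE_j) + O(q^{n-1})$.
\end{lemma}

\begin{proof}
Clearly $W_j \subseteq H^0(B, \CE_j)$. Put $m = q-j_1$. The quotient $\CE_j/f_*(G^m)$ is torsion, because $G|_F = \omega_F$. Hence
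$$
h^1(B, \CE_j) \le h^1(B, f_*(G^m)) \le h^1(X, G^m).
$$
As $G$ is nef, the last term is $O(m^{n-1})$; see \cite[Theorem 1.4.40]{Lazarsfeld}.
\end{proof}

\subsection{Products of $n+1$ coefficients}
Fix a closed point $x \in C$ and a generator of $\omega_B$ near $f(x)$. This identifies $K$ with $\omega_X$ near the fiber through $x$. Taking $\CL = L^n \otimes K$ in \S \ref{subsection: trace}, we obtain there a trace map
$$
\Tr_X: \Phi_*(L^{nq} \otimes K) \to L^n \otimes K.
$$

\begin{lemma} \label{lem: trace}
Let $j^0, \ldots, j^n \in \NN^c$ have sum $\tau$, and let $\ell_i$ be a germ of $\CE_{j^i}$ at $f(x)$ for $0 \le i \le n$. Regard $\ell = \ell_0 \cdots \ell_n \in H^0(F, \omega_F^{nq+1})$ as a rational section of $L^{nq} \otimes K$. Then $\Tr_X(g\ell)$ is regular at $x$ for every $g \in \CO_{P, u(x)}$.
\end{lemma}

\begin{proof}
The assertion is additive in each $\ell_i$, and it is stable under multiplication by $\CO_{B, f(x)}$. So there are two cases to consider.

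\textbf{Case 1}: One of the factors, say $\ell_0$, is a germ of $f_*(G^{q-j^0_1})$.

For $i \ge 1$, the factor $\ell_i$ is regular at $x$ as a section of $L^q \otimes G^{-j^i_1}$. Since $\sum_i j^i_1 = q-1$, the product $\ell$ is regular at $x$ as a section of $L^{nq} \otimes G \subseteq L^{nq} \otimes K$. The assertion follows.

\textbf{Case 2}: We have $\ell_i \in W_{j^i}$ for all $i$.

Choose $\sigma_i \in V_{\ge j^i}$ giving $\ell_i$. As $L^{n+1} \subseteq \CL$, the product $\sigma = \sigma_0 \cdots \sigma_n$ is a global section of $\Phi^*u_*\CL$. It lies in the last step of the filtration, and $\lc_\tau(\sigma) = \ell \, \xi^{q-1}$.

Let $\theta$ be the generator of $\omega_P$ given by $\Omega$ and the chosen generator of $\omega_B$. Near $A \times \{f(x)\}$ there is a well-defined additive map
$$
\Psi: \Phi^*u_*\CL \to u_*\CL, \qquad h \otimes s \mapsto \varphi_\theta(h)s.
$$
In particular, $\Psi(g\sigma)$ is regular at $x$. We claim that $\Psi(g\sigma) = \Tr_X(g\ell)$.

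This can be checked at the generic point. By \eqref{eq: socle}, we can write there $g\sigma = \sum_l y^\tau h_l \otimes e_l$, where $h_l \in S$ and the $e_l$ are rational sections of $\CL$. Then
$$
g\ell = \sum_l (h_l|_Y) \, e_l^q \, \xi^{1-q}.
$$
The $y_i$ are dual to the $\partial_i$, so the residue of $\theta/(y_1 \cdots y_c)$ pulls back to $\pm\xi$ on $X$. The sign does not affect the associated map $\varphi$. By (T2) and (T3),
$$
\Psi(g\sigma) = \sum_l \varphi_\theta(y^\tau h_l)e_l = \sum_l \varphi_\xi(h_l|_Y)e_l = \Tr_X(g\ell).
$$
This proves the claim and the lemma.
\end{proof}

\subsection{Expansion along $C$}
The generic point $\eta$ of $C$ is a closed point of $F$ of degree $v$. The sections $s_1, \ldots, s_{n-1}$ give a regular system of parameters at $\eta$. By \S \ref{subsection: leading}, they define a filtration of each $\CE_j$ by subbundles, indexed by $U \in \NN^{n-1}$.

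Write $j = (t, j')$, with $t = j_1$ and $j' \in J := \{0, \ldots, q-1\}^{c-1}$. For $\lambda = (t, U)$, let $\CE(\lambda, j')$ be the graded piece of $\CE_{(t, j')}$ of index $U$. By Lemma \ref{lem: regular coefficient}, the map $\lc_U$ gives an inclusion
\begin{equation} \label{eq: piece}
\CE(\lambda, j') \subseteq f_*\left( (L^q \otimes G^{-t} \otimes H^{-|U|})|_C \right).
\end{equation}
Put $\chi(\lambda, j') = \chi(B, \CE(\lambda, j'))$. From \eqref{eq: piece} and \eqref{eq: degrees} we get the rough estimate
\begin{equation} \label{eq: rough}
\chi(\lambda, j') \le h^0(B, \CE(\lambda, j')) \le q(L \cdot C) + 1.
\end{equation}

The generic fiber of $\CE_{(t,j')}$ is $H^0(F, \omega_F^{q-t})$. So the rank of $\CE(\lambda, j')$ does not depend on $j'$, and by \eqref{eq: piece} it is at most $v$. We call $\lambda$ \emph{full} if this rank equals $v$. By Lemma \ref{lem: derivative}, $\CE(\lambda, j')$ is a subsheaf of $\CE(\lambda, 0)$ of the same rank. Hence
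\begin{equation} \label{eq: monotone}
\chi(\lambda, j') \le \chi(\lambda, 0).
\end{equation}

\begin{lemma} \label{lem: full}
If $t + |U| > q$, then $\CE(\lambda, j') = 0$. Among the $\lambda = (t, U)$ with $t<q$ and $t + |U| \le q$, all but $O(q^{n-1})$ are full.
\end{lemma}

\begin{proof}
Put $m = q-t$. Let $\pi: F' \to F$ be the blowing up of $\eta$, with exceptional divisor $E$. (If $n=2$, then $F'=F$ and $E = \eta$.) The divisor $\pi^*K_F - E$ is generated by the $s_i$. If a nonzero section of $\omega_F^m$ vanishes to order $r$ at $\eta$, then
$$
0 \le (m\pi^*K_F - rE) \cdot (\pi^*K_F - E)^{n-2} = (m-r)v.
$$
This proves the first assertion.

For fixed $t$, there are $\binom{m+n-1}{n-1}$ indices $U$ with $|U| \le m$. Each of the corresponding pieces has rank at most $v$. Since $K_F$ is nef, the sum of their ranks is
$$
\dim_{k(B)} H^0(F, \omega_F^m) = v\binom{m+n-1}{n-1} + O(m^{n-2}).
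$$
So only $O(q^{n-2})$ of these indices fail to be full. Now sum over $t$.
\end{proof}

The following is the key estimate.

\begin{prop} \label{prop: key}
Let $\lambda_0, \ldots, \lambda_n \in \NN^n$ be full, and let $j'_0, \ldots, j'_n \in J$. Suppose that $\sum_i \lambda_i = \tau$ and $\sum_i j'_i = \tau$. Then
$$
\sum_{i=0}^n \chi(\lambda_i, j'_i) \le q(L \cdot C) + O(1).
$$
\end{prop}

\begin{proof}
Let $\nu: \widetilde{C} \to C$ be the normalization. By \eqref{eq: piece}, the sheaf $\CE(\lambda_i, j'_i)$ generates a line bundle $\CD_i$ on $\widetilde{C}$. Since $\lambda_i$ is full, $\CE(\lambda_i, j'_i)$ is a subsheaf of $(f\nu)_*\CD_i$ of the same rank. Therefore
\begin{equation} \label{eq: chi degree}
\chi(\lambda_i, j'_i) \le \chi(\widetilde{C}, \CD_i) \le \deg \CD_i + 1.
\end{equation}

Fix a closed point $x \in C$. For each $i$, take a germ $\bar\ell_i$ of $\CE(\lambda_i, j'_i)$ at $f(x)$. Writing $\lambda_i = (t_i, U_i)$, we have $\bar\ell_i = \lc_{U_i}(\ell_i)$ for a germ $\ell_i$ of $\CE_{(t_i, j'_i)}$. Put $\ell = \ell_0 \cdots \ell_n$ and $\bar\ell = \bar\ell_0 \cdots \bar\ell_n$. We regard $\ell$ as a rational section of $L^{nq} \otimes K$, and accordingly $\bar\ell$ as a rational section of
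$$
\CD = \left( L^{nq} \otimes K \otimes H^{-(n-1)(q-1)} \right)|_C.
$$

Trivialize $L$, $H$, $\omega_B$ and $\omega_X$ near $x$. Let $\varphi_X$ and $\varphi_C$ be the resulting $q^{-1}$-linear maps, the latter being defined by the residue along $s_1, \ldots, s_{n-1}$. Since $\sum_i U_i = \tau$, formula \eqref{eq: socle} gives
$$
\ell \equiv \bar\ell \, s^\tau \pmod{(s_1^q, \ldots, s_{n-1}^q)}
$$
in $\CO_{X, \eta}$. By (T2) and Lemma \ref{lem: trace}, it follows that
\begin{equation} \label{eq: trace C}
\varphi_C(g\bar\ell) = \varphi_X(g\ell)|_C \in \CO_{C,x} \qquad \mbox{for all } g \in \CO_{P, u(x)}.
\end{equation}

Let $\mathfrak{c}$ be the conductor of the finite birational morphism $C \to u(C)$. It is nonzero and does not depend on $q$. Put $O' = (u_*\CO_C)_{u(x)}$, and let $h \in \mathfrak{c}_{u(x)}$. Then $hO'$ lies in the image of $\CO_{P, u(x)}$. Every element of $\CO_{C,x}$ has the form $g/e^q$ with $g, e \in O'$ and $e(x) \ne 0$. So \eqref{eq: trace C} gives $\varphi_C(h\bar\ell \, \CO_{C,x}) \subseteq \CO_{C,x}$. As $C$ is Gorenstein, (T1) shows that $h\bar\ell \in \CO_{C,x}$.

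Write $\mathfrak{c}\CO_{\widetilde{C}} = \CO_{\widetilde{C}}(-Z)$. We have shown that
$$
\CD_0 \otimes \cdots \otimes \CD_n \subseteq (\nu^*\CD)(Z).
$$
Since $H \cdot C \ge L \cdot C$, this yields
$$
\sum_{i=0}^n \deg \CD_i \le q(L \cdot C) + (n-1)(L \cdot C) + K \cdot C + \deg Z.
$$
Together with \eqref{eq: chi degree}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm: upper bound}}
Consider the simplex
$$
\Delta = \{\lambda \in \NN^n \mid |\lambda| \le q-1\}, \qquad \#\Delta = \frac{q^n}{n!} + O(q^{n-1}).
$$
Define a permutation $\rho$ of $\Delta$ by
$$
\rho(x_1, \ldots, x_n) = (x_2, \ldots, x_n, \, q-1-x_1-\cdots-x_n).
$$
It is the cyclic shift of the $n+1$ barycentric coordinates. Hence
$$
\lambda + \rho\lambda + \cdots + \rho^n\lambda = \tau \qquad \mbox{for all } \lambda \in \Delta.
$$
Let $\Delta' \subseteq \Delta$ be the set of those $\lambda$ for which every $\rho^i\lambda$ is full. It is stable under $\rho$. By Lemma \ref{lem: full}, only $O(q^{n-1})$ indices $\lambda \notin \Delta'$ give nonzero pieces. Recall that $c+n-1 = d$. Combining \eqref{eq: sum W}, Lemma \ref{lem: chi} and \eqref{eq: rough}, we obtain
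\begin{equation} \label{eq: Sigma}
\dim V \le \Sigma + O(q^d), \qquad \mbox{where } \ \Sigma = \sum_{\lambda \in \Delta'} \sum_{j' \in J} \chi(\lambda, j').
\end{equation}

Let $\lambda \in \Delta'$ and $j' \in J$. Apply Proposition \ref{prop: key} with $\lambda_i = \rho^i\lambda$ and $(j'_0, \ldots, j'_n) = (\tau - j', j', 0, \ldots, 0)$. By \eqref{eq: monotone}, we get
$$
\chi(\lambda, \tau - j') + \sum_{i=1}^n \chi(\rho^i\lambda, j') \le q(L \cdot C) + O(1).
$$
Sum over $\lambda \in \Delta'$ and $j' \in J$. Each of the $n+1$ terms on the left contributes $\Sigma$. Since $L \cdot C \ge 0$, it follows that
$$
(n+1)\Sigma \le \frac{L \cdot C}{n!} \, q^{d+1} + O(q^d).
$$
By \eqref{eq: Sigma}, the theorem is proved. \qed

\begin{remark} \label{rem: hypothesis}
The unramifiedness of $a|_F$ enters through the equality $G|_F = \omega_F$, which gives Lemmas \ref{lem: chi} and \ref{lem: full}. These lemmas allow us to add up the Euler characteristics $\chi(\lambda, j')$, including the negative ones, over a set with cyclic symmetry. Proposition \ref{prop: key} alone would not control the sum of their positive parts.
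\end{remark}

\section{Some results about $\chi_f$} \label{section: chi_f}

We return to the complex numbers. Let $f: X \to B$ be a surjective morphism from a smooth variety of dimension $n \ge 2$ to a smooth curve. Let $F$ be a general fiber, possibly disconnected. Let $a: X \to A$ be a morphism to an abelian variety such that $a|_F$ is unramified. As before, we write $u = (a, f): X \to P = A \times B$ and $K = \omega_{X/B}$.

\subsection{$\chi_f$ as a degree}
The next lemma is essentially \cite[Theorem 2.4]{HP}; see also \cite[\S 4]{HZ}.

\begin{lemma} \label{lem: chi_f}
The sheaf $\CM = u_*K$ is flat over $B$, it satisfies \eqref{eq: vanishing} for some $\alpha \in \Pic^0(A)$, and $\delta(\CM) = \chi_f$. Moreover, if $\chi_f \ne 0$, then $K_F^{n-1} > 0$.
\end{lemma}

\begin{proof}
The sheaf $\CM$ has no $\CO_B$-torsion, so it is flat over $B$. By generic vanishing \cite{GL}, there is a torsion point $\alpha \in \Pic^0(A)$ with $H^i(F, \omega_F \otimes a^*\alpha) = 0$ for $i>0$. The sheaves $R^if_*(K \otimes a^*\alpha)$ are torsion free by \cite{Kollar}, so they vanish for $i>0$. The Grauert--Riemenschneider theorem gives $R^iu_*K = 0$ for $i>0$. Hence $R^i\pr_*(\CM \otimes \alpha) = 0$ for $i>0$, and \eqref{eq: vanishing} follows from cohomology and base change.

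The bundle $f_*(K \otimes a^*\alpha)$ has degree $\delta(\CM)$ and rank $\chi(F, \omega_F)$. Its tensor product with $\omega_B$ has Euler characteristic $\chi(X, \omega_X)$. By Riemann--Roch on $B$, we get $\delta(\CM) = \chi_f$.

If $\chi_f \ne 0$, then this bundle is nonzero, so $\chi(F, \omega_F) > 0$. A smooth variety that is finite over its image in an abelian variety and is not of general type has an \'etale cover with a nontrivial abelian factor \cite[Theorem 13]{Kawamata}. Its Euler characteristic is then zero. So some component of $F$ is of general type. As $K_F$ is globally generated, $K_F^{n-1}>0$.
\end{proof}

\subsection{A good model}

\begin{prop} \label{prop: model}
It is enough to prove Theorem \ref{main2} when $K_F^{n-1}>0$ and there is a morphism $a: X \to A$ as above with the following properties. Here $\CW = f_*K$, and $L$ is the image of $f^*\CW \to K$.
\begin{itemize}
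\item [(1)] The sheaf $L$ is invertible, and parts (1) and (2) of Assumption \ref{assumption} hold.
\item [(2)] We have $u_*L = u_*K$, and the map $\pr^*\CW \to u_*L$ is surjective.
\end{itemize}
\end{prop}

\begin{proof}
We modify $f$ in three steps. Each of them multiplies $\vol(K_{X/B})$ and $\chi_f$ by the same positive number.

\textbf{Step 1}: We may assume that $g(B) > 0$.

If $B = \PP^1$, make a base change by a double cover branched at four general points. The new total space is smooth and irreducible, and $K$ pulls back to its relative canonical bundle. So the volume is doubled. By Lemma \ref{lem: chi_f} and flat base change, $\chi_f$ is doubled as well.

\textbf{Step 2}: We may assume that $u_*\omega_X$ is globally generated.

Let $a: X \to A$ be the Albanese map. By \cite{CJ}, in the form stated in \cite[Theorem B]{LPS}, the sheaf $a_*\omega_X$ becomes globally generated after pull-back by some isogeny. We may take this isogeny to be a multiplication map $\mu_m: A \to A$. The \'etale cover $X_m = X \times_{A, \mu_m} A$ of $X$ is connected. Replace $X$ by $X_m$, replace $a$ by the second projection, and replace $f$ by the composite $X_m \to X \to B$. Both invariants are multiplied by $\deg \mu_m$, and $a_*\omega_X$ is now globally generated.

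Embed $B$ in its Jacobian. There is a morphism $h: A \to J(B)$ with $h \circ a = f$. So $u$ is the composite of $a: X \to h^{-1}(B)$ and the graph of $h$, which is a closed immersion $h^{-1}(B) \to A \times B$. Hence $u_*\omega_X$ is globally generated.

\textbf{Step 3}: Blowing up.

Part (1) of Assumption \ref{assumption} holds by hypothesis. Contraction with $\Omega$ turns an element of $\bigwedge^c T$ into an $(n-1)$-form on $A$, and thus into a global section of $K$. These sections generate $K$ on $X^\circ$, so $L = K$ there. After blowing up centers disjoint from $X^\circ$, we may assume that $L$ is invertible and that $\CN$ extends to a locally free quotient of $T \otimes \CO_X$. This changes neither $u_*K$ nor the two invariants.

The map $\bigwedge^c T \otimes \CO_X \to K$ factors through $G = \det \CN$, because it does so on $X^\circ$. Its image lies in $L$. Thus $G \subseteq L \subseteq K$, which proves (1). By Step 2, the map $\pr^*\CW \to u_*K$ is surjective. Its image lies in $u_*L$, which proves (2).

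Finally, if $K_F^{n-1} = 0$, then $\chi_f = 0$ by Lemma \ref{lem: chi_f}, and there is nothing to prove.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main2}}
We work in the situation of Proposition \ref{prop: model}. Put $b = g(B)$, $v = K_F^{n-1}$ and $\CM = u_*L$. The bundle $\CW$ is nef by Fujita's theorem \cite{Fujita}. So $L$ is nef, and its top self-intersection number satisfies
$$
(L^n) = \vol(L) \le \vol(K_{X/B}).
$$
It is therefore enough to prove that
\begin{equation} \label{eq: epsilon}
(n+1)! \, \chi_f \le (L^n) + (n-1)v\varepsilon
\end{equation}
for every rational $\varepsilon > 0$. Fix such an $\varepsilon$.

\textbf{Step 1}: Reduction modulo $p$.

The surjection $f^*\CW \to L$ defines a morphism $\psi: X \to \PP(\CW)$. It is generically finite because $v>0$. Hence the following statements hold over $\CC$:
\begin{itemize}
\item [(i)] $X$ is smooth and irreducible, and parts (1) and (2) of Assumption \ref{assumption} hold;
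\item [(ii)] $\CM = u_*L$ is a quotient of $\pr^*\CW$, it is flat over $B$, it satisfies \eqref{eq: vanishing} for some $\alpha$, and $\delta(\CM) = \chi_f$;
\item [(iii)] $\psi$ is unramified on a dense open set;
\item [(iv)] the $\QQ$-divisor class $\CO_{\PP(\CW)}(1) + \varepsilon \cdot (\mbox{fiber})$ is ample.
\end{itemize}
Spread out all the data, including $\alpha$, over a finitely generated $\ZZ$-subalgebra of $\CC$. After localizing this algebra, the formation of $u_*L$ commutes with base change, statements (i)--(iv) hold on every geometric fiber, and the numbers $(L^n)$, $v$ and $\delta(\CM)$ are constant. We pass to one geometric fiber of characteristic $p>0$ and keep the same notation. From now on, $\chi_f$ stands for the number $\delta(\CM)$.

\textbf{Step 2}: Inseparable base change.

Let $Q$ be a power of $p$. Let $\beta: B' \to B$ be the purely inseparable $k$-morphism of degree $Q$ from a smooth curve $B'$, which again has genus $b$. We mark base change by $\beta$ with a prime.

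The scheme $X' = X \times_B B'$ is irreducible. It is flat over $B'$ with smooth generic fiber, so it is integral. It is Gorenstein, and $\omega_{X'/B'}$ is the pull-back of $K$. Parts (1) and (2) of Assumption \ref{assumption} are preserved. By flat base change, $u'_*L' = \CM'$. This sheaf satisfies the hypotheses of Proposition \ref{prop: lower bound}, and $\delta(\CM') = Q\chi_f$.

By (iv), every nonzero quotient bundle of $\CW'$ has slope greater than $-\varepsilon Q$. Choose a line bundle $N$ on $B'$ with
$$
\deg N = \lceil \varepsilon Q \rceil + 2b + 1.
$$
By Serre duality, $H^1(B', \CW' \otimes N(-D)) = 0$ for every effective divisor $D$ of degree at most two. So $\CW' \otimes N$ is globally generated, and its sections embed $\PP(\CW')$ in a projective space $\PP^M$. Put $H = L' \otimes f'^*N$. We obtain a morphism
$$
\phi: X' \to \PP(\CW') \hookrightarrow \PP^M
$$
with $\phi^*\CO(1) = H$. By (iii), it is unramified on a dense open set.

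\textbf{Step 3}: The curve $C$.

Let $C$ be the inverse image under $\phi$ of a general linear subspace of codimension $n-1$. We check part (3) of Assumption \ref{assumption}.

Since $\dim \phi(X') = n$, Bertini's theorem \cite[Th\'eor\`emes 6.3 and 6.10]{Jouanolou} shows that $C$ is an irreducible curve, and that $C$ is smooth wherever $X'$ is smooth and $\phi$ is unramified. A general $C$ meets any given proper closed subset of $X'$ in a finite set. So $C$ is generically reduced. Being Cohen--Macaulay, it is integral. It has degree $v>0$ over $B'$.

Let $Y^*$ be a dense open subset of $u'(X')$ over which $u'$ is finite \'etale. By (ii), the sections defining $\phi$ generate $u'_*H$. So $\phi$ separates the points of each fiber of $u'$ over $Y^*$. The pairs of distinct points lying in a common such fiber form a scheme of dimension at most $n$. Requiring both points to lie on $C$ imposes $2(n-1) \ge n$ conditions on the linear subspace. Hence a general $C$ contains only finitely many such pairs. Thus $u'|_C$ is generically injective and generically unramified, so it is birational onto its image.

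\textbf{Step 4}: Conclusion.

Apply Proposition \ref{prop: lower bound} and Theorem \ref{thm: upper bound} to $u'_*L'$, and let $q \to \infty$ with $Q$ fixed. We obtain
$$
(n+1)! \, Q\chi_f \le L' \cdot C = Q(L^n) + (n-1)v\deg N.
$$
Dividing by $Q$ and letting $Q \to \infty$ gives \eqref{eq: epsilon}. \qed

\subsection{Proof of Theorem \ref{main1}}
The variety $X$ is smooth along a general fiber. Let $\widetilde{X} \to X$ be a resolution that is an isomorphism over the smooth locus. Then $\widetilde{X} \to B$ is Albanese unramified. Terminal singularities are rational, so $\chi_f$ does not change. Since $X$ is terminal and $K_{X/B}$ is nef, we have $\vol(K_{\widetilde{X}/B}) = K_{X/B}^n$. Now \eqref{eq: main} follows from Theorem \ref{main2}. The sharpness is shown in \S \ref{subsection: example}. \qed

\subsection{An example} \label{subsection: example}
Let $B$ be any smooth curve, and let $A$ be an abelian variety of dimension $n$. Take very ample line bundles $\Theta$ on $A$ and $N$ on $B$. Let $X \subset A \times B$ be a general member of $|\Theta \boxtimes N|$. Then $X$ is smooth, and the general fiber of $f: X \to B$ is a smooth ample divisor in $A$. As $\omega_{X/B} = (\Theta \boxtimes N)|_X$, the fibration $f$ is relatively minimal and Albanese unramified, and
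$$
K_{X/B}^n = (n+1)(\Theta^n)\deg N.
$$
For $\alpha \in \Pic^0(A)$ nontrivial, the sequence
$$
0 \to \alpha \to (\Theta \otimes \alpha) \boxtimes N \to \omega_{X/B} \otimes \alpha \to 0
$$
gives $Rf_*(\omega_{X/B} \otimes \alpha) = H^0(A, \Theta \otimes \alpha) \otimes N$. So $\chi_f = \frac{1}{n!}(\Theta^n)\deg N$, and $K_{X/B}^n = (n+1)!\chi_f > 0$.

When $g(B) = 1$, the variety $X$ is a smooth ample divisor in an abelian variety, and equality also holds in Corollaries \ref{main3} and \ref{main4}.

\subsection{Proof of Corollary \ref{main3}}
Let $a: X \to A$ be the Albanese map, and let $d = \dim A$. Let $h: A \to A'$ be the given quotient, and let $\Theta$ be a very ample divisor on $A'$. Consider the connected \'etale cover $\nu_m: X_m = X \times_{A, \mu_m} A \to X$, with its projection $a_m: X_m \to A$. Put $D_m = (h a_m)^*\Theta$. Then $m^2D_m$ is numerically equivalent to $\nu_m^*D_1$. The map $a_m$ is unramified outside $\nu_m^{-1}(R)$, and this set has finite image under $ha_m$.

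The map $ha_m$ is not constant, since $a(X)$ generates $A$. Pull back a general pencil in $|\Theta|$ to $X_m$. Its base locus is empty or smooth of codimension two. Let $\pi: \widetilde{X}_m \to X_m$ be the blowing up of this locus, with exceptional divisor $E$, and let $f_m: \widetilde{X}_m \to \PP^1$ be the induced morphism.

A general fiber $F_m$ of $f_m$ maps isomorphically onto a smooth divisor disjoint from $\nu_m^{-1}(R)$. So $f_m$ is Albanese unramified. By generic vanishing, $\chi(F_m, \omega_{F_m}) \ge 0$. Hence
$$
\chi_{f_m} = \chi(X_m, \omega_{X_m}) + \chi(F_m, \omega_{F_m}) \ge m^{2d}\chi(X, \omega_X).
$$
On the other hand, $K_{\widetilde{X}_m/\PP^1} \sim \pi^*(K_{X_m} + 2D_m) - E$, and so
$$
\vol(K_{\widetilde{X}_m/\PP^1}) \le m^{2d} \, \vol\left(K_X + \tfrac{2}{m^2}D_1\right).
$$
Apply Theorem \ref{main2} to $f_m$, divide by $m^{2d}$, and let $m \to \infty$. By the continuity of the volume, the first assertion follows.

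For the second assertion, both sides are birational invariants. So we may assume that $X$ is a resolution of the given subvariety which is an isomorphism over its smooth locus. The map from $X$ to the ambient abelian variety factors through $\Alb(X)$, and it sends $R$ into the finite singular set. We take $A'$ to be the image of $\Alb(X)$. \qed

\subsection{Proof of Corollary \ref{main4}}
The Albanese map of $F$ is unramified. So $K_F^{n-1} \ge n!\chi(F, \omega_F)$, by Corollary \ref{main3} if $n \ge 3$ and by Riemann--Roch if $n=2$. Together with Theorem \ref{main1}, this gives
\begin{align*}
(n+1)!\chi(X, \omega_X) & = (n+1)!\chi_f + (n+1)!(b-1)\chi(F, \omega_F) \\
& \le K_{X/B}^n + (n+1)(b-1)K_F^{n-1}.
\end{align*}
Since $K_X^n = K_{X/B}^n + 2n(b-1)K_F^{n-1}$, the corollary follows. \qed

\end{document}
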